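\documentclass[10pt]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Periodic Lam\'e operators]{Absolute continuity for periodic Lam\'e operators \\ with discontinuous density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spectrum of periodic isotropic elastic media in dimensions $d=2,3$. First, we prove that the spectrum is purely absolutely continuous whenever the shear modulus is constant. The other Lam\'e coefficient is only assumed to be measurable, and the density and a scalar potential may belong to $L^r_{\mathrm{loc}}$ for any $r>d/2$. This extends a theorem of Birman and Suslina \cite{BS02} to media of variable density. It applies to composites with arbitrary geometry and arbitrary contrast in density and compressibility, and also to the Stokes operator. Secondly, we obtain the same conclusion for a variable shear modulus and any bounded density, under an explicit condition which does not involve the density. The perturbative argument used for Schr\"odinger operators is not available, because the inverse of the Lam\'e symbol has a double pole and does not become small at large complex quasimomenta. We measure the Fourier coefficients of the displacement in frequency dependent norms for which the pole is simple, and then average over the quasimomentum.
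\end{abstract}
\maketitle

\section{Introduction}
Let $\Gamma$ be a lattice in $\R^d$, $d\ge2$, and let $\mathcal H$ be the operator of isotropic elasticity
\[	\mathcal H u:=\rho^{-1}\big(-\div(2\mu\, e(u))-\nabla(\lambda\div u)+Vu\big), \qquad e(u)=\tfrac12\big(\nabla u+(\nabla u)^t\big). \]
The Lam\'e coefficients $\lambda,\mu$, the density $\rho$, and the potential $V$ are real, scalar, measurable, $\Gamma$-periodic functions. We always assume that, for some $c_0>0$,
\begin{equation}\label{e:ell}
	\mu\ge c_0, \qquad \lambda+2\mu\ge c_0, \qquad \rho\ge c_0.
\end{equation}
Elastic waves in the medium solve $\partial_t^2u+\mathcal Hu=0$. The precise definition of $\mathcal H$ is given below.

Our subject is the problem of whether the spectrum of $\mathcal H$ is purely absolutely continuous. By Floquet theory this amounts to excluding flat bands, that is, frequencies at which a wave stays localized in a perfectly periodic medium. The problem is well understood for Schr\"odinger operators, and we first recall what is known there.

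\subsubsection*{Periodic Schr\"odinger operators}
Thomas \cite{Th73} proved that $-\Delta+V$ has purely absolutely continuous spectrum when $V\in L^2_{\mathrm{loc}}(\R^3)$ is periodic. He continued the fibre operator $(-i\nabla+k)^2+V$ to complex quasimomenta $k$, and observed that the inverse of $(-i\nabla+k)^2$ tends to zero along suitable sequences with $|\imag k|\to\infty$. The potential is then a small perturbation, whatever its size. The class of potentials was enlarged by Birman and Suslina \cite{BS99}. Shen \cite{Sh01} reached $V\in L^{d/2}_{\mathrm{loc}}$ for all $d\ge3$ by means of a periodic version of the uniform Sobolev inequality of Kenig, Ruiz, and Sogge \cite{KRS87}.

The method also applies to magnetic Schr\"odinger operators \cite{So99, Da09} and to the Maxwell operator in smooth isotropic media \cite{Mo00}. On the other hand, a periodic elliptic operator with H\"older continuous leading coefficients can have eigenvalues \cite{Fi01}. We refer to the surveys \cite{Su00, Ku16}.

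\subsubsection*{The periodic Lam\'e operator}
Much less is known in elasticity. A medium with constant shear modulus $\mu$ is called a Hill body, after \cite{Hi63}, and Birman and Suslina \cite{BS02} proved absolute continuity for its elasticity operator. If $\mu$ and $\rho$ are constant and $V=0$, then $\mathcal H$ commutes with the Helmholtz projection and the problem splits into scalar ones. A variable density couples pressure waves to shear waves, and the splitting is lost. To our knowledge the problem has remained open for three-dimensional composites of two materials, even when they have the same elastic moduli and differ only in density.

The difficulty is already present for constant $\lambda,\mu$ with $\lambda+\mu\ne0$. Writing $\zeta^2=\zeta_1^2+\dots+\zeta_d^2$ for $\zeta\in\CC^d$, we have
\begin{equation}\label{e:double}
	\big(\mu\zeta^2I+(\lambda+\mu)\zeta\zeta^t\big)^{-1}=\frac{I}{\mu\zeta^2}-\frac{\lambda+\mu}{\mu(\lambda+2\mu)}\,\frac{\zeta\zeta^t}{(\zeta^2)^2}.
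\end{equation}
This formula appears in Kwon, Lee, and Seo \cite{KLS21}, where the double pole is shown to rule out uniform Sobolev inequalities for the Lam\'e operator on $\R^d$. In the periodic setting it also rules out the estimate of Thomas. Indeed, for every $k$ with $|\imag k|$ large, the dual lattice has a point $n$ with $|(n+k)^2|\lesssim|\imag k|$, and at $\zeta=n+k$ the norm of \eqref{e:double} is bounded below. So the inverse of the unperturbed fibre operator does not tend to zero along any sequence with $|\imag k|\to\infty$, and the term $V-E\rho$ cannot be absorbed on account of its size.

\subsubsection*{Notations}
We set $\T=\R^d/\Gamma$ and $\Lambda=\{n\in\R^d\colon n\cdot\Gamma\subset2\pi\Z\}$, and we fix a bounded fundamental cell $\mathcal B$ of $\Lambda$. The torus $\T$ has measure one, $\|\cdot\|$ is the norm of $L^2(\T)$, and $\widehat f(n)$, $n\in\Lambda$, are the Fourier coefficients of $f$. We put $D_k=-i\nabla+k$. The product $\zeta\cdot\eta$ on $\CC^d$ is bilinear, whereas $|\cdot|$ is the Hermitian norm of a vector or the Hilbert--Schmidt norm of a matrix. The components of $\curl u$ are $\partial_iu_j-\partial_ju_i$, $i<j$. Unless $k$ has been fixed, the constants implicit in $\lesssim$ do not depend on $k$ or on any frequency.

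Let $\mu$ be Lipschitz and let $\rho,V\in L^r(\T)$ for some $r>d/2$. We allow $\lambda$ to take the value $+\infty$, with the convention $\infty\cdot0=0$; the medium is incompressible where this happens. Consider the form
\[	\mathfrak h[u]=\int_{\R^d}\big(2\mu|e(u)|^2+\lambda|\div u|^2+V|u|^2\big)\,dx \]
on $\mathcal D=\{u\in H^1(\R^d)^d\colon \int(\lambda+2\mu)|\div u|^2<\infty\}$. Integration by parts shows that $\mathfrak h[u]$ differs from $\int(\mu|\curl u|^2+(\lambda+2\mu)|\div u|^2+V|u|^2)$ by $O(\|u\|_{L^2}\|\nabla u\|_{L^2})$. Moreover, $|V|+\rho$ is infinitesimally form bounded with respect to $-\Delta$. Hence $\mathfrak h$ is closed and bounded below in $L^2(\R^d,\rho\,dx)^d$. We define $\mathcal H$ to be the associated self-adjoint operator in the closure of $\mathcal D$, which is the whole space when $\lambda$ is bounded.

\subsubsection*{Constant shear modulus}
Our main result settles the problem for Hill bodies in the physical dimensions. There is no smoothness or smallness assumption.

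\begin{thm}\label{t:hill}
Let $d\in\{2,3\}$ and assume \eqref{e:ell}. Suppose that $\mu$ is constant, that $\lambda\colon\T\to(-\infty,+\infty]$ is measurable, and that $\rho,V\in L^r(\T)$ for some $r>d/2$. Then the spectrum of $\mathcal H$ is purely absolutely continuous.
\end{thm}

Taking coefficients with finitely many values, or $\lambda\equiv+\infty$, we obtain the following.

\begin{cor}\label{c:composite}
Let $d\in\{2,3\}$. The spectrum is purely absolutely continuous for
\begin{itemize}
\item[(i)] every periodic composite of finitely many isotropic materials with a common shear modulus, the phases being arbitrary measurable sets;
\item[(ii)] the Stokes operator with constant viscosity and with a periodic density $\rho\ge c_0$ and a periodic scalar potential in $L^r(\T)$, $r>d/2$.
\end{itemize}
\end{cor}

The proof uses the fact that the matrix $\zeta\zeta^t$ in \eqref{e:double} is nilpotent when $\zeta^2=0$. We introduce a norm $N_\zeta$ on $\CC^d$ in which \eqref{e:double} has size $|\zeta^2|^{-1}$, as if the pole were simple. The price is that multiplication by a function moves a vector from a frequency $\eta$ to a frequency $\zeta$, and so changes the norm. For scalar functions this loss is controlled by $|\zeta^2|+|\eta^2|+|\zeta-\eta|^2$, and it turns out to be harmless for most $k$.

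The use of $\div u$ and $\curl u$ as auxiliary unknowns, which lies behind $N_\zeta$, is classical in elasticity; for unique continuation see, e.g., \cite{AITY98}. The idea of working in spaces weighted by the symbol and averaging over the complex frequency is due to Haberman and Tataru \cite{HT13}, who introduced it for Calder\'on's problem.

\subsubsection*{Variable shear modulus}
Let $\ell$ be the length of a shortest nonzero vector of $\Gamma$.

\begin{thm}\label{t:var}
Let $d\ge2$ and assume \eqref{e:ell}. Let $\mu\in W^{2,\infty}(\T)$ and $\lambda,\rho,V\in L^\infty(\T)$. If $d\ge4$, assume in addition that $\rho$ and $V$ are continuous. If
\begin{equation}\label{e:cond}
	\ell^2\,\Big\|\nabla^2\frac1\mu\Big\|_{L^\infty}\Big\|\frac{\mu(\lambda+\mu)}{\lambda+2\mu}\Big\|_{L^\infty}<\pi^2,
\end{equation}
then the spectrum of $\mathcal H$ is purely absolutely continuous.
\end{thm}

\begin{rem}
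Condition \eqref{e:cond} is scale invariant and places no restriction on $\rho$ and $V$. For example, let $\Gamma=\Z^3$ and $1/\mu=1+\epsilon\cos2\pi x_1$. Then \eqref{e:cond} holds for $|\epsilon|<1/5$ and every bounded measurable $\lambda\ge-\mu$.
\end{rem}

\begin{rem}
The range of $r$ in Theorem \ref{t:hill} is the natural one up to the endpoint. If $d=3$ and $r<3/2$, a potential equal to $-|x|^{-a}$ near the origin, with $2<a<3/r$, makes $\mathfrak h$ unbounded below. We do not treat the endpoint $r=d/2$, discontinuous densities when $d\ge4$, or shear moduli which violate \eqref{e:cond}. In particular, the problem for general isotropic media is not settled here.
\end{rem}

\section{Estimates for the fibre operators}\label{sec:2}
This section contains the proof of Theorem \ref{t:hill}, apart from an averaging estimate (Proposition \ref{p:average}) which is postponed to Section \ref{sec:3}.

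We use the standard Floquet decomposition (see \cite{Ku93, Ku16}). The Gelfand transform is isometric with respect to every periodic weight, and it identifies $\mathcal H$ with $\int_{\mathcal B}^\oplus\mathcal H(k)\,dk$. Here $\mathcal H(k)$ is defined by the form $\mathfrak h$ on $\T$, with $\nabla$ replaced by $\nabla+ik$, on the domain
\[	\mathcal D(k)=\Big\{u\in H^1(\T)^d\colon \int_\T(\lambda+2\mu)|D_k\cdot u|^2<\infty\Big\}. \]
For $k\in\R^d\setminus\Lambda$ this domain consists of the fields
\begin{equation}\label{e:param}
	w+D_k(D_k^2)^{-1}(\phi-D_k\cdot w), \qquad w\in H^1(\T)^d,\quad \int_\T(\lambda+2\mu)|\phi|^2<\infty,
\end{equation}
so it depends measurably on $k$ even when $\lambda$ is unbounded. Multiplication by a function in $L^r(\T)$, $r>d/2$, is compact from $H^1(\T)$ to $H^{-1}(\T)$. In particular, $\mathcal H(k)$ has discrete spectrum. Thus $\mathcal H$ is purely absolutely continuous provided that
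\begin{equation}\label{e:goal}
	\big|\{k\in\mathcal B\colon \mathcal H(k)\text{ has an eigenvalue in }\mathcal E\}\big|=0\quad\text{for every null set }\mathcal E\subset\R.
\end{equation}
To verify \eqref{e:goal} we use the following version of the argument of Thomas. We include a proof because the domains $\mathcal D(k)$ may vary with $k$.

\begin{lem}\label{l:thomas}
Let $\mathcal P(k,E)$ be a family of Fredholm operators of index zero between two fixed Hilbert spaces, which is polynomial in $(k,E)\in\CC^d\times\CC$. Suppose that for each $E\in\R$ there is $k\in\CC^d$ such that $\mathcal P(k,E)$ is injective. Let $\mathcal E\subset\R$ be a null set. Then, for almost every $k\in\R^d$, the operator $\mathcal P(k,E)$ is injective for all $E\in\mathcal E$.
\end{lem}

\begin{proof}
Let $Z\subset\CC^{d+1}$ be the set where $\mathcal P$ is not injective or, equivalently, not invertible. Locally $Z$ is the zero set of a holomorphic function $F$, namely the determinant of a finite-dimensional Schur complement. Let $E\in\R$. By the identity theorem, the interior of the slice $Z_E=\{k\colon(k,E)\in Z\}$ is closed in $\CC^d$. It is therefore empty, by the hypothesis. So $F(\cdot,E)$ does not vanish on any open set, and $Z_E\cap\R^d$ has measure zero.

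At each of its real zeros $F$ vanishes to finite order. Such a zero lies in $\{g=0,\ \nabla g\ne0\}$, where $g$ is the real or the imaginary part of $F$ or of one of its derivatives. Hence $Z\cap\R^{d+1}$ is covered by countably many connected real analytic hypersurfaces $\Sigma$. It suffices to show that the projection of $Z\cap\Sigma\cap\{E\in\mathcal E\}$ to $\R^d$ is null.

If $E$ is constant on $\Sigma$, this follows from the first paragraph. Otherwise the critical set of the analytic function $E|_\Sigma$ has surface measure zero, and $E|_\Sigma$ is a submersion off this set. Then $\Sigma\cap\{E\in\mathcal E\}$ has surface measure zero, and its projection is null.
\end{proof}

For $\zeta,\eta\in\CC^d$ with $\zeta^2\ne0$ and $\eta^2\neq0$, we define a norm on $\CC^d$ by
\[	N_\zeta(y):=\frac{|\zeta^2|}{|\zeta|}\,|y|+|\zeta^2|^{1/2}\dist(y,\CC\zeta)+|\zeta\cdot y|, \]
and we set
\begin{equation}\label{e:K}
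	K(\zeta,\eta):=\frac{\min\big\{|\zeta||\eta|,\ |\zeta^2|+|\eta^2|+|\zeta-\eta|^2\big\}}{|\zeta^2||\eta^2|}.
\end{equation}
Since $|\zeta^2|\le|\zeta|^2$, we have
\begin{equation}\label{e:basic}
	\frac{|\zeta^2|}{|\zeta|}|y|\le N_\zeta(y)\le3|\zeta||y|, \qquad N_\zeta(\zeta)=2|\zeta^2|.
\end{equation}
The next lemma compares the norms at two frequencies.

\begin{lem}\label{l:change}
For all $y\in\CC^d$ we have $N_\zeta(y)\le6\,|\zeta^2|\,K(\zeta,\eta)\,N_\eta(y)$.
\end{lem}

\begin{proof}
Write $P=\zeta^2$, $Q=\eta^2$, $m=\zeta-\eta$, and $S=|P|+|Q|+|m|^2$. We may assume that $N_\eta(y)=1$. Then $|y|\le|\eta|/|Q|$, and \eqref{e:basic} gives
\[	N_\zeta(y)\le3|\zeta||\eta|/|Q|. \]
It remains to show that $N_\zeta(y)\le6S/|Q|$. If $|\eta|>2|\zeta|$, then $|m|\ge|\eta|/2$ and $|\zeta||\eta|\le2|m|^2$, so this follows from the last display.

Now let $|\eta|\le2|\zeta|$. Write $y=c\eta+y'$, where $c\eta$ is the orthogonal projection of $y$ onto $\CC\eta$. Then
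\[	|c|\le|Q|^{-1}, \qquad |y'|\le|Q|^{-1/2}, \qquad |\eta\cdot y|\le1. \]
We estimate the three terms of $N_\zeta(y)$. The first is at most $2|P|/|Q|$. Since $y-c\zeta=y'-cm$, the second is at most
\[	|P|^{1/2}\big(|Q|^{-1/2}+|m||Q|^{-1}\big)\le S/|Q|. \]
For the third we use $\zeta\cdot y=\eta\cdot y+c\,m\cdot\eta+m\cdot y'$ and $2m\cdot\eta=P-Q-m^2$. These give
\[	|\zeta\cdot y|\le1+\frac S{2|Q|}+\frac{|m||Q|^{1/2}}{|Q|}\le\frac{2S}{|Q|}. \]
Altogether $N_\zeta(y)\le5S/|Q|$.
\end{proof}

We call $k\in\CC^d$ \emph{admissible} if $(n+k)^2\ne0$ for all $n\in\Lambda$. For such $k$ and for vector-valued $u$ and $f$, let
\[	\|u\|_{X_k}^2=\sum_{n\in\Lambda}N_{n+k}\big(\widehat u(n)\big)^2, \qquad \|f\|_{Y_k}^2=\sum_{n\in\Lambda}\frac{N_{n+k}\big(\widehat f(n)\big)^2}{|(n+k)^2|^2}. \]
For fixed $k$, it follows from \eqref{e:basic} that these are equivalent norms on $H^1(\T)^d$ and $H^{-1}(\T)^d$, respectively. For a scalar function $q$ we put
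\[	A_k(q)^2=\sum_{n,m\in\Lambda}|\widehat q(m)|^2K(n+k,n+m+k)^2. \]
The numbers $\widehat q(m)$ are scalars, so the triangle inequality and Lemma \ref{l:change} yield
\[	\frac{N_{n+k}\big(\widehat{qu}(n)\big)}{|(n+k)^2|}\le6\sum_{n'\in\Lambda}|\widehat q(n-n')|\,K(n+k,n'+k)\,N_{n'+k}\big(\widehat u(n')\big) \]
for every trigonometric polynomial $u$. By the Cauchy--Schwarz inequality, the symmetry of $K$, and density, we obtain
\begin{equation}\label{e:mult}
	\|qu\|_{Y_k}\le6A_k(q)\|u\|_{X_k}, \qquad u\in H^1(\T)^d,\quad q\in L^r(\T),\ r>d/2.
\end{equation}

\begin{prop}\label{p:average}
Let $d\in\{2,3\}$ and $q\in L^r(\T)$ with $r>d/2$. For every $\epsilon>0$ there is an admissible $k\in\CC^d$ such that $A_k(q)<\epsilon$.
\end{prop}

\subsection*{Proof of Theorem \ref{t:hill}}
Let us set
\[	q=\frac{V-E\rho}\mu, \qquad \kappa=\frac{\lambda+\mu}\mu, \qquad \alpha=1-\frac\mu{\lambda+2\mu}. \]
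By \eqref{e:ell}, $\alpha\in L^\infty(\T)$. We have $\alpha=\kappa/(1+\kappa)$ where $\lambda$ is finite, and $\alpha=1$ elsewhere. We define $\mathcal P(k,E)\colon H^1(\T)^d\times L^2(\T)\to H^{-1}(\T)^d\times L^2(\T)$ by
\[	\mathcal P(k,E)(u,p)=\big(D_k^2u+D_kp+qu,\ \ p-\alpha(p+D_k\cdot u)\big). \]
We shall show that eigenvalues of $\mathcal H(k)$ produce kernels of $\mathcal P$, and that $\mathcal P$ satisfies the hypotheses of Lemma \ref{l:thomas}. This proves \eqref{e:goal}.

\subsubsection*{The pressure}
Let $k\in\R^d\setminus\Lambda$, let $\mathcal H(k)u=Eu$ with $u\ne0$, and put $\theta=D_k\cdot u$. Since $\mu$ is constant, the eigenvalue equation reads
\begin{equation}\label{e:weak}
	\big\langle(D_k^2+q)u,v\big\rangle+\int_\T\kappa\,\theta\,\overline{D_k\cdot v}=0, \qquad v\in\mathcal D(k).
\end{equation}
Testing with $v=e^{in\cdot x}y$, where $(n+k)\cdot y=0$, we see that the $n$-th Fourier coefficient of $(D_k^2+q)u\in H^{-1}(\T)^d$ is parallel to $n+k$. Hence $(D_k^2+q)u=-D_kp$ for some $p\in L^2(\T)$.

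Next we test with the fields \eqref{e:param}, taking $w=0$ and $\phi\in L^2(\T)$ supported in $\{\kappa\le j\}$, $j\in\mathbb N$. It follows that $p=\kappa\theta$ almost everywhere on $\{\kappa<\infty\}$. On $\{\kappa=\infty\}$ we have $\theta=0$, because $u\in\mathcal D(k)$. In both cases $p=\alpha(p+\theta)$. Therefore $\mathcal P(k,E)(u,p)=0$.

\subsubsection*{The Fredholm property}
Let $k$ be admissible. On each Fourier coefficient, with $\zeta=n+k$, the equation $D_k^2u+D_kp=f$ is equivalent to the first of the identities
\begin{equation}\label{e:solve}
	\widehat u=\frac{\widehat f-\zeta\,\widehat p}{\zeta^2}, \qquad \widehat p+\zeta\cdot\widehat u=\frac{\zeta\cdot\widehat f}{\zeta^2},
\end{equation}
and the first implies the second. So the system $D_k^2u+D_kp=f$, $p-\alpha(p+D_k\cdot u)=g$ has the unique solution
\[	p=g+\alpha\,(D_k^2)^{-1}D_k\cdot f, \qquad u=(D_k^2)^{-1}(f-D_kp). \]
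Thus $\mathcal P(k,E)$ becomes invertible when the term $qu$ is removed. This term is compact. Replacing $k$ by any other point of $\CC^d$ also changes $\mathcal P$ by a compact operator, since the embeddings $H^1\subset L^2\subset H^{-1}$ are compact. Hence $\mathcal P(k,E)$ is Fredholm of index zero for all $(k,E)$.

\subsubsection*{Injectivity}
Fix $E\in\R$. By Proposition \ref{p:average} there is an admissible $k$ with
\[	6\big(1+2\|\alpha\|_{L^\infty}\big)A_k(q)<1. \]
Suppose that $\mathcal P(k,E)(u,p)=0$. Then \eqref{e:solve} holds with $f=-qu$. Since $|\zeta\cdot y|\le N_\zeta(y)$, the second identity gives
\[	\|p\|\le\|\alpha\|_{L^\infty}\|p+D_k\cdot u\|\le\|\alpha\|_{L^\infty}\|f\|_{Y_k}. \]
Since $N_\zeta(\zeta)=2|\zeta^2|$, the first identity gives $\|u\|_{X_k}\le\|f\|_{Y_k}+2\|p\|$. Combining these with \eqref{e:mult}, we get
\[	\|u\|_{X_k}\le\big(1+2\|\alpha\|_{L^\infty}\big)\|qu\|_{Y_k}\le6\big(1+2\|\alpha\|_{L^\infty}\big)A_k(q)\|u\|_{X_k}. \]
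Therefore $u=0$, and then $p=0$. This proves Theorem \ref{t:hill}. \qed

\section{Proof of Proposition \ref{p:average}}\label{sec:3}
Throughout this section $d\in\{2,3\}$ and $\tau\ge2$. We set
\[	\mathcal T=\{\zeta\in\CC^d\colon\tau\le|\imag\zeta|\le2\tau\}, \qquad \mathcal T_0=\{\zeta\in\mathcal T\colon|\real\zeta|\le4\tau\}. \]
Since $\real\zeta^2=|\real\zeta|^2-|\imag\zeta|^2$,
\begin{equation}\label{e:outer}
	|\zeta|\le5\tau\ \text{ on }\mathcal T_0, \qquad |\zeta^2|\ge\tfrac35|\zeta|^2\ \text{ on }\mathcal T\setminus\mathcal T_0.
\end{equation}
We choose $k$ at random, with $\real k$ uniformly distributed in $\mathcal B$ and $\imag k$ independently and uniformly distributed in $\{\tau\le|b|\le2\tau\}$. The translates $n+\mathcal B$ tile $\R^d$. Hence, for every measurable $g\ge0$,
\begin{equation}\label{e:unfold}
	\EE\sum_{n\in\Lambda}g(n+k)=c\,\tau^{-d}\int_{\mathcal T}g(\zeta)\,d\zeta,
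\end{equation}
where $d\zeta$ is Lebesgue measure on $\CC^d$ and $c$ depends only on $\Gamma$.

We claim that
\begin{equation}\label{e:sublevel}
	\big|\{\zeta\in\mathcal T_0\colon|\zeta^2|\le t\}\big|\lesssim t^2\tau^{2d-4}, \qquad t>0.
\end{equation}
This is trivial for $t\ge\tau^2/4$. Let $t<\tau^2/4$, write $\zeta=\xi+ib$, and fix $b$. Since $2|\xi\cdot b|\le t$, the component of $\xi$ along $b$ has modulus at most $t/2\tau\le\tau/8$. Once this component is fixed, the remaining component $\xi^\perp\in\R^{d-1}$ is such that $|\xi^\perp|^2$ lies in a subinterval of $[\tau^2/2,5\tau^2]$ of length $2t$. So $\xi$ ranges over a set of measure $O(t\tau^{-1}\cdot t\tau^{d-3})$. Integration in $b$ gives \eqref{e:sublevel}.

Let $\mathcal G$ be the event that $|(n+k)^2|\ge1$ for all $n\in\Lambda$. By \eqref{e:outer}, \eqref{e:unfold}, and \eqref{e:sublevel},
\begin{equation}\label{e:good}
	\mathbb P(\mathcal G)\ge1-C\tau^{d-4}.
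\end{equation}
Summing \eqref{e:sublevel} over dyadic values of $t$, we also obtain
\begin{equation}\label{e:single}
	\int_{\zeta\in\mathcal T_0,\ |\zeta^2|\ge1}\frac{d\zeta}{|\zeta^2|^2}\lesssim\tau^{2d-4}\log\tau.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:average}]
We may assume that $r\le2$. Then $L^r(\T)\subset H^{-s}(\T)$ with $s=d/r-d/2\ge0$, and the condition $r>d/2$ means that $2s<4-d$. Fix $0<\delta<4-d-2s$. By \eqref{e:unfold} and Lemma \ref{l:integral} below,
\[	\EE\big[\mathbf 1_{\mathcal G}A_k(q)^2\big]\lesssim\sum_{m\in\Lambda}|\widehat q(m)|^2(\tau+|m|)^{d-4}\log^3(\tau+|m|)\lesssim\tau^{-\delta}\|q\|_{H^{-s}(\T)}^2. \]
If $\tau$ is large, then $\mathbb P(\mathcal G)\ge1/2$ by \eqref{e:good}. So there is $k\in\mathcal G$ with $A_k(q)^2\lesssim\tau^{-\delta}\|q\|_{H^{-s}(\T)}^2$. Every $k\in\mathcal G$ is admissible, and the proposition follows by taking $\tau$ large enough.
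\end{proof}

The estimate used in the proof is the following.

\begin{lem}\label{l:integral}
Let $m\in\R^d$, $R=\tau+|m|$, and $\Omega=\{\zeta\in\mathcal T\colon|\zeta^2|\ge1,\ |(\zeta+m)^2|\ge1\}$. Then
\[	\tau^{-d}\int_\Omega K(\zeta,\zeta+m)^2\,d\zeta\lesssim R^{d-4}\log^3R. \]
\end{lem}

\begin{proof}
Write $\eta=\zeta+m$, $P=\zeta^2$, and $Q=\eta^2$. Note that $\eta\in\mathcal T$. We divide $\Omega$ into three parts.

\emph{Neither $\zeta$ nor $\eta$ lies in $\mathcal T_0$.} By \eqref{e:K} and \eqref{e:outer}, $K\lesssim|\zeta|^{-1}|\eta|^{-1}$. This part contributes at most a constant times
\[	\int_{\R^d}\frac{d\xi}{(\tau+|\xi|)^2(\tau+|\xi+m|)^2}\lesssim\int_{\R^d}\frac{d\xi}{(\tau+|\xi|)^2(R+|\xi|)^2}\lesssim R^{d-4}\log R. \]
In the first inequality we used symmetry to restrict to $|\xi|\le|\xi+m|$.

\emph{Exactly one of $\zeta,\eta$ lies in $\mathcal T_0$.} By symmetry we may assume that it is $\zeta$. Then $|\eta|\ge\max\{4\tau,|m|-4\tau\}\gtrsim R$, so $K\lesssim\tau R^{-1}|P|^{-1}$. By \eqref{e:single}, the contribution is $\lesssim\tau^{d-2}R^{-2}\log\tau\le R^{d-4}\log R$.

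\emph{Both $\zeta$ and $\eta$ lie in $\mathcal T_0$.} Then $|m|\le8\tau$, and it suffices to bound the integral of $K^2$ by $C\tau^{2d-4}\log^3\tau$. Where $\max\{|P|,|Q|\}\ge|m|^2/16$ we have $K\le17(|P|^{-1}+|Q|^{-1})$, and \eqref{e:single} applies. We are left with the set $\Omega'$ on which
\[	1\le|P|,|Q|<|m|^2/16, \qquad\text{and hence}\qquad K\le\frac{2|m|^2}{|P||Q|}. \]
We may assume that $|m|>4$, since $\Omega'$ is empty otherwise. After a real rotation, $m=|m|e_1$. Write $\zeta=(\zeta_1,\zeta')\in\CC\times\CC^{d-1}$ and $\omega=\zeta'\cdot\zeta'$. Then
\begin{equation}\label{e:coord}
	P=\zeta_1^2+\omega, \qquad Q-P=2|m|\zeta_1+|m|^2.
\end{equation}
On $\Omega'$ the second identity gives $|\zeta_1|\ge7|m|/16$, and then the first gives $|\omega|\ge|m|^2/8\ge2$.

Let $\varrho(\omega)$ be the density of the image of Lebesgue measure on $\{|\zeta'|\le5\tau\}$ under the map $\zeta'\mapsto\omega$. If $d=2$, then $\omega=\zeta_2^2$ and $\varrho(\omega)\le(2|\omega|)^{-1}$. If $d=3$, then $\omega=w_+w_-$, where $w_\pm=\zeta_2\pm i\zeta_3$ satisfy $|w_\pm|\le8\tau$. So, for $|\omega|\ge2$,
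\[	\varrho(\omega)\lesssim\int_{w\in\CC,\ |\omega|/8\tau\le|w|\le8\tau}\frac{dw}{|w|^2}\lesssim\log\tau. \]
Since $|m|\le8\tau$, in both dimensions we have
\[	\varrho(\omega)\lesssim\tau^{2d-4}|m|^{-2}\log\tau \qquad\text{for }|\omega|\ge|m|^2/8. \]
By \eqref{e:coord}, $(\zeta_1,\omega)\mapsto(P,Q)$ is a biholomorphism of $\CC^2$ with real Jacobian $4|m|^2$. Therefore
\[	\int_{\Omega'}K^2\,d\zeta\lesssim|m|^4\cdot\frac{\tau^{2d-4}\log\tau}{|m|^2}\cdot\frac1{|m|^2}\bigg(\int_{z\in\CC,\ 1\le|z|\le4\tau^2}\frac{dz}{|z|^2}\bigg)^2\lesssim\tau^{2d-4}\log^3\tau. \]
Here and above, $dw$ and $dz$ denote area measure. The lemma follows.
\end{proof}

\section{Variable shear modulus: Proof of Theorem \ref{t:var}}
We apply Lemma \ref{l:thomas} to the operator $\mathcal P(k,E)\colon H^1(\T)^d\to H^{-1}(\T)^d$ obtained from
\[	u\mapsto-\div\sigma+qu, \qquad \sigma=2\mu\,e(u)+\lambda(\div u)I, \quad q=V-E\rho, \]
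by replacing $\nabla$ with $\nabla+ik$. For real $k$ and $E$, its kernel is the eigenspace of $\mathcal H(k)$ at $E$. It is coercive, hence invertible, when $k=0$ and $-E$ is large, and a change of $(k,E)$ is a compact perturbation. So $\mathcal P(k,E)$ is always Fredholm of index zero. We fix $E\in\R$, and have to find $k$ for which it is injective.

After a rotation we may assume that $\ell e_1\in\Gamma$. Following Thomas \cite{Th73}, we take
\begin{equation}\label{e:k}
	k=\Big(\frac\pi\ell+it\Big)e_1+a, \qquad t\ge1,\quad a\in\R^d,\quad a_1=0.
\end{equation}
For $n\in\Lambda$ we have $\zeta=n+k=(\xi_1+it,\xi')$, where $\xi'\in\R^{d-1}$ and $\xi_1$ belongs to $\Xi:=\frac\pi\ell(2\Z+1)$. Observe that
\[	\imag\zeta^2=2t\xi_1, \qquad \zeta^2=(|\xi'|-t+i\xi_1)(|\xi'|+t-i\xi_1), \qquad |\zeta|^2=\real\zeta^2+2t^2. \]
The two factors in the middle have moduli at least $\pi/\ell$ and $|\zeta|$, respectively.

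In the rest of this section $\partial_j$ stands for $\partial/\partial x_j+ik_j$, and $\nabla$, $\div$, $\curl$, $\Delta$ are formed with these operators. Ordinary derivatives of the coefficients are denoted by subscripts, so that the product rule reads $\partial_j(\mu u)=\mu_ju+\mu\,\partial_ju$. Repeated indices are summed. The operator $G=\Delta^{-1}$ has multiplier $-1/\zeta^2$, and the above identities give the $L^2$ operator bounds
\begin{equation}\label{e:G}
	\|G\|\le\frac\ell{2\pi t}, \qquad \|\nabla G\|=\|G\div\|\le\frac\ell\pi, \qquad \|\nabla^2G\|\le1+\frac{\ell t}\pi.
\end{equation}
The density will enter through the operator
\[	T_\phi\,p:=G\div(\phi\,\nabla Gp), \qquad p\in L^2(\T), \]
where $\phi$ is a scalar function. The bounds \eqref{e:G} show only that $T_\phi$ is bounded uniformly in $k$. We need the following lemma, which is proved at the end of the section.

\begin{lem}\label{l:T}
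Let $\phi\in L^\infty(\T)$, and assume that $\phi$ is continuous if $d\ge4$. Then there is a sequence of quasimomenta of the form \eqref{e:k} along which $t\to\infty$ and $\|T_\phi\|\to0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:var}]
Let $k$ be as in \eqref{e:k}, and let $u\in H^1(\T)^d$ satisfy $\div\sigma=qu$. We set
\[	\theta=\div u, \qquad p=(\lambda+\mu)\theta, \qquad g=\frac{\lambda+2\mu}\mu\,\theta, \qquad M=\|u\|+\|\theta\|. \]
By $O(M)$ we denote a function whose $L^2$ norm is at most $CM$, with $C$ independent of $u$ and $k$. The identities below hold in the sense of distributions. They involve two derivatives of $\mu$ and none of $\lambda$ or $q$.

Since $\partial_j(\mu\,\partial_iu_j)=\partial_i(\mu\theta)+\mu_j\partial_iu_j-\mu_i\theta$, the equation can be written as
\begin{equation}\label{e:eq}
	\partial_j(\mu\,\partial_ju_i)+\mu_j\partial_iu_j+\partial_ip=qu_i+\mu_i\theta=O(M).
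\end{equation}
We first estimate $\curl u$. We have $\mu_j\partial_iu_j=\partial_i(\mu_ju_j)+O(M)$ and $\mu^{-1/2}\partial_j(\mu\,\partial_ju)=\Delta(\mu^{1/2}u)+O(M)$. Multiplying \eqref{e:eq} by $\mu^{-1/2}$, we get
\[	\Delta(\mu^{1/2}u)+\nabla\big(\mu^{-1/2}(p+\mu_ju_j)\big)=R_1, \qquad R_1=O(M). \]
We apply $\curl G$, which annihilates gradients. By \eqref{e:G}, $\curl(\mu^{1/2}u)=\curl GR_1=O(M)$, and thus $\curl u=O(M)$.

We may therefore replace $\mu_j\partial_iu_j$ by $\mu_j\partial_ju_i$ in \eqref{e:eq}. Since $\Delta(\mu u)=\partial_j(\mu\,\partial_ju)+\mu_j\partial_ju+\mu_{jj}u$, we obtain $\Delta(\mu u)+\nabla p=R_2$ with $R_2=O(M)$. That is,
\begin{equation}\label{e:u}
	\mu u=-\nabla Gp+GR_2.
\end{equation}
By \eqref{e:G} this gives $\|u\|\lesssim\|\theta\|+M/t$. Hence, if $t$ is large,
\begin{equation}\label{e:M}
	M\lesssim\|\theta\|\lesssim\|g\|.
\end{equation}

Next we derive an equation for $g$. It is a dual form of the reduction used in \cite{AITY98, ER02}. Put $\beta=1/\mu$. Since $\beta\sigma=2e(u)+\beta\lambda\theta I$, we have $\partial_i\partial_j(\beta\sigma_{ij})=\Delta g$. On the other hand, the equation $\div\sigma=qu$ and the symmetry of $\sigma$ give
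\[	\partial_j(\beta\sigma_{ij})=\beta qu_i+\beta_j\sigma_{ij}, \qquad \partial_i(\beta_j\sigma_{ij})=\beta_{ij}\sigma_{ij}+q\beta_ju_j. \]
Consequently,
\begin{equation}\label{e:g}
	\Delta g=\div(\beta qu)+\beta_{ij}\sigma_{ij}+O(M).
\end{equation}
Let $\phi=\beta^2q$. By \eqref{e:u} and \eqref{e:G},
\begin{gather*}
	\beta qu=-\phi\,\nabla Gp+O(M/t),\\
	\beta_{ij}\sigma_{ij}=2\beta_{ij}\partial_i(\mu u_j)+O(M)=-2\beta_{ij}\partial_i\partial_jGp+O(M).
\end{gather*}
We insert these into \eqref{e:g} and apply $G$. Using \eqref{e:G} again, we find
\[	g=-T_\phi\,p-2G\big(\beta_{ij}\partial_i\partial_jGp\big)+O(M/t), \]
and the norm of the second term on the right is at most
\[	\frac\ell{\pi t}\Big(1+\frac{\ell t}\pi\Big)\|(\beta_{ij})\|_{L^\infty}\|p\|. \]
Let $\pi^2\vartheta$ be the left side of \eqref{e:cond}, so that $\vartheta<1$. Since $p=\frac{\mu(\lambda+\mu)}{\lambda+2\mu}g$, it follows from \eqref{e:M} that
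\[	\|g\|\le\big(\vartheta+C\|T_\phi\|+Ct^{-1}\big)\|g\|. \]
By Lemma \ref{l:T} we can choose $k$, independently of $u$, so that \eqref{e:M} holds and the factor on the right is less than one. Then $g=0$, and $u=0$ by \eqref{e:M}. Thus $\mathcal P(k,E)$ is injective, and Lemma \ref{l:thomas} gives \eqref{e:goal}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:T}]
Let $n,m\in\Lambda$, and write $\zeta=n+k$, $\eta=\zeta+m$, $P=\zeta^2$, $Q=\eta^2$. The entry of $T_\phi$ from frequency $n$ to frequency $n+m$ is $-\widehat\phi(m)\,\zeta\cdot\eta/(PQ)$. Since
\[	2\,\zeta\cdot\eta=P+Q-|m|^2, \]
its modulus is at most $|\widehat\phi(m)|K(\zeta,\eta)$. Recall that $|P|,|Q|\ge2\pi t/\ell$. Hence, if $\phi$ is a trigonometric polynomial, then $\|T_\phi\|=O(1/t)$ uniformly in $a$. By \eqref{e:G} we also have $\|T_\phi\|\le(\ell/\pi)^2\|\phi\|_{L^\infty}$. Uniform approximation now proves the lemma for continuous $\phi$ in every dimension.

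Let $d\le3$ and $\tau\ge2$. The set $\Lambda_0=\{n\in\Lambda\colon n_1=0\}$ is a lattice in $e_1^\perp$. We choose $t\in[\tau,2\tau]$ and $a$ in a fundamental cell of $\Lambda_0$, independently and uniformly. It suffices to prove that
\begin{equation}\label{e:uniform}
	\EE\sum_{n\in\Lambda}K(n+k,n+m+k)^2\lesssim1
\end{equation}
uniformly in $\tau$ and $m\in\Lambda$. Indeed, bounding the operator norm by the Hilbert--Schmidt norm, we then get $\EE\|T_\phi\|^2\lesssim\|\phi\|^2$. Approximating $\phi$ in $L^2(\T)$ by trigonometric polynomials, we conclude that $\EE\|T_\phi\|^2\to0$ as $\tau\to\infty$, which implies the lemma.

The points of $\Lambda$ with a given first coordinate form a coset of $\Lambda_0$. Hence, for measurable $F\ge0$,
\begin{equation}\label{e:unfold2}
	\EE\sum_{n\in\Lambda}F(n+k)\lesssim\frac1\tau\sum_{\xi_1\in\Xi}\int_{\R^{d-1}}\int_\tau^{2\tau}F(\xi+ite_1)\,dt\,d\xi'.
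\end{equation}
All the points $\xi+ite_1$ lie in the set $\mathcal T$ of Section \ref{sec:3}. We have $|P|^2\ge(|\xi|^2-t^2)^2+\tau^2\xi_1^2$, so that $\int_\tau^{2\tau}|P|^{-2}dt\lesssim\tau^{-2}|\xi_1|^{-1}$. Using this for $|\xi|\le4\tau$ and \eqref{e:outer} for $|\xi|>4\tau$, we obtain
\begin{equation}\label{e:single2}
	\EE\sum_{n\in\Lambda}\big(|P|^{-2}+|Q|^{-2}\big)=2\,\EE\sum_{n\in\Lambda}|P|^{-2}\lesssim\tau^{d-4}\log\tau\lesssim1.
\end{equation}
Thus we may disregard the terms in \eqref{e:uniform} for which $K\lesssim|P|^{-1}+|Q|^{-1}$.

If neither $\zeta$ nor $\eta$ lies in $\mathcal T_0$, then $K\lesssim|PQ|^{-1/2}$ by \eqref{e:outer}. If $\zeta\in\mathcal T_0$ and $\eta\notin\mathcal T_0$, then $K\lesssim\tau|\eta|^{-1}|P|^{-1}\lesssim|P|^{-1}$, and the opposite case is symmetric. So we may assume that $\zeta,\eta\in\mathcal T_0$, and hence $|m|\le8\tau$. Write $m=(m_1,m')$. If $|m_1|\ge|m|/2$, then $|P|+|Q|\ge|\imag(Q-P)|=2t|m_1|\ge|m|^2/8$, and again $K\lesssim|P|^{-1}+|Q|^{-1}$.

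It remains to consider $0<|m|\le8\tau$ with $|m'|\ge|m|/2$. In view of \eqref{e:K} and \eqref{e:single2}, we only have to bound the right side of \eqref{e:unfold2} for $F=|m|^4|PQ|^{-2}\mathbf 1_{\mathcal T_0}$. After an orthogonal change of the variable $\xi'$, we may assume that $m=m_1e_1+|m'|e_2$. Fix $\xi_1$, and also $\xi_3\in[-4\tau,4\tau]$ if $d=3$. We replace the variables $(\xi_2,t)$ by
\[	x=\real P=|\xi|^2-t^2, \qquad y=\real Q=x+2\xi_1m_1+2\xi_2|m'|+|m|^2. \]
This map is injective, and its Jacobian is $4t|m'|\ge2\tau|m|$. So the quantity in question is at most a constant times
\[	\frac{\tau^{d-2}|m|^4}{\tau\cdot\tau|m|}\sum_{\xi_1\in\Xi}\iint_{\R^2}\frac{dx\,dy}{\big(x^2+\tau^2\xi_1^2\big)\big(y^2+\tau^2(\xi_1+m_1)^2\big)}
	=\pi^2\tau^{d-6}|m|^3\sum_{\xi_1\in\Xi}\frac1{|\xi_1||\xi_1+m_1|}. \]
Since $\Xi+m_1=\Xi$, the Cauchy--Schwarz inequality bounds the last sum by $\sum_{\xi_1\in\Xi}\xi_1^{-2}$. The whole expression is therefore $O(\tau^{d-3})$. This proves \eqref{e:uniform}.
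\end{proof}

\begin{thebibliography}{99}

\bibitem{AITY98} D. D. Ang, M. Ikehata, D. D. Trong, and M. Yamamoto, \emph{Unique continuation for a stationary isotropic Lam\'e system with variable coefficients}, Comm. Partial Differential Equations \textbf{23} (1998), 371--385.

\bibitem{BS99} M. Sh. Birman and T. A. Suslina, \emph{Periodic magnetic Hamiltonian with variable metric. The problem of absolute continuity}, St. Petersburg Math. J. \textbf{11} (2000), 203--232.

\bibitem{BS02} M. Sh. Birman and T. A. Suslina, \emph{Absolute continuity of the spectrum of the periodic operator of elasticity theory for constant shear modulus}, in: Nonlinear Problems in Mathematical Physics and Related Topics II, Kluwer/Plenum, New York, 2002.

\bibitem{Da09} L. I. Danilov, \emph{On absolute continuity of the spectrum of a periodic magnetic Schr\"odinger operator}, arXiv:0902.3371.

\bibitem{ER02} G. Eskin and J. Ralston, \emph{On the inverse boundary value problem for linear isotropic elasticity}, Inverse Problems \textbf{18} (2002), 907--921.

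\bibitem{Fi01} N. Filonov, \emph{Second-order elliptic equation of divergence form having a compactly supported solution}, J. Math. Sci. \textbf{106} (2001), 3078--3086.

\bibitem{HT13} B. Haberman and D. Tataru, \emph{Uniqueness in Calder\'on's problem with Lipschitz conductivities}, Duke Math. J. \textbf{162} (2013), 497--516.

\bibitem{Hi63} R. Hill, \emph{Elastic properties of reinforced solids: some theoretical principles}, J. Mech. Phys. Solids \textbf{11} (1963), 357--372.

\bibitem{KRS87} C. E. Kenig, A. Ruiz, and C. D. Sogge, \emph{Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators}, Duke Math. J. \textbf{55} (1987), 329--347.

\bibitem{Ku93} P. Kuchment, \emph{Floquet Theory for Partial Differential Equations}, Birkh\"auser, Basel, 1993.

\bibitem{Ku16} P. Kuchment, \emph{An overview of periodic elliptic operators}, Bull. Amer. Math. Soc. \textbf{53} (2016), 343--414.

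\bibitem{KLS21} Y. Kwon, S. Lee, and I. Seo, \emph{Resolvent estimates for the Lam\'e operator and failure of Carleman estimates}, J. Fourier Anal. Appl. \textbf{27} (2021).

\bibitem{Mo00} A. Morame, \emph{The absolute continuity of the spectrum of Maxwell operator in a periodic media}, J. Math. Phys. \textbf{41} (2000), 7099--7108.

\bibitem{Sh01} Z. Shen, \emph{On absolute continuity of the periodic Schr\"odinger operators}, Int. Math. Res. Not. (2001), no. 1, 1--31.

\bibitem{So99} A. V. Sobolev, \emph{Absolute continuity of the periodic magnetic Schr\"odinger operator}, Invent. Math. \textbf{137} (1999), 85--112.

\bibitem{Su00} T. A. Suslina, \emph{Absolute continuity of the spectrum of periodic operators of mathematical physics}, Journ\'ees \'Equations aux D\'eriv\'ees Partielles (La Chapelle sur Erdre, 2000).

\bibitem{Th73} L. E. Thomas, \emph{Time dependent approach to scattering from impurities in a crystal}, Comm. Math. Phys. \textbf{33} (1973), 335--343.

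\end{thebibliography}

\end{document}
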